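\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On sums of self-affine sets]{On sums of self-affine sets: interior, non-linear images, cubature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the attractor of finitely many invertible affine contractions of $\R^d$. In this paper we prove that, unless $K$ lies in a hyperplane, the sum of sufficiently many copies of $K$ has a non-empty interior. This answers a question of Feng and Wu \cite{FW}, who treated the planar case, commuting linear parts, and irreducible proximal linear parts. We deduce it from an affinely invariant theorem on sums of different sets, with a bound on the number of summands that is sharp up to logarithmic factors for strong contractions in a fixed dimension. The result extends to polynomial and analytic images of self-affine sets, and fails for attractors of $C^\infty$ contractions. Finally, we show that every self-affine set carries equal-weight cubature formulas of every degree.
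\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f_i(x)=A_ix+a_i$, $1\le i\le \ell$, be contractions of $\R^d$ whose matrices $A_i$ are invertible. The non-empty compact set $K$ with $K=f_1(K)\cup\dots\cup f_\ell(K)$ is called {\em self-affine}. For a word $w=w_1\dots w_k$ we put $f_w=f_{w_1}\circ\dots\circ f_{w_k}$ and $A_w=A_{w_1}\cdots A_{w_k}$, and we call $f_w(K)$ a {\em cylinder}. A hyperplane will always mean an affine one.

For $E\subset\R^d$ put
\[
\oplus_nE=\{x_1+\dots+x_n : x_1,\dots,x_n\in E\}.
\]
Following \cite{FW}, we say that a compact set $E$ is {\em arithmetically thick} if $\oplus_nE$ has a non-empty interior for some $n$. A subset of a hyperplane never has this property. Our aim is to show that for self-affine sets there is no other obstruction.

On the line, such questions are handled by the thickness of Newhouse \cite{New} and its versions for many summands \cite{Ast,CHM}. In higher dimensions, Banakh, Jab{\l}o\'nska and Jab{\l}o\'nski \cite{BJJ} showed that a connected compact set which lies in no hyperplane is arithmetically thick. Feng and Wu proved the same for self-similar sets, connected or not. For self-affine sets they obtained the following result.

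\begin{thm}[\cite{FW}]
\label{thm:FW}
A self-affine set $K\subset\R^d$ which lies in no hyperplane is arithmetically thick in each of these cases:
\begin{enumerate}
\item[(i)] the $A_i$ commute;
\item[(ii)] the $A_i$ have no common invariant subspace other than $\{0\}$ and $\R^d$, and some $A_w$ has a simple dominant eigenvalue;
\item[(iii)] $d=2$.
\end{enumerate}
\end{thm}

They asked whether the extra hypotheses can be dropped. These exclude, for instance, any two non-commuting triangular $3\times3$ matrices. To our knowledge the question has remained open. We answer it in full.

\begin{thm}
\label{thm:main}
Every self-affine set in $\R^d$ which lies in no hyperplane is arithmetically thick.
\end{thm}

\subsection{Regular sets}

The proof makes no use of the semigroup generated by the $A_i$. All that matters is that each cylinder is comparable with its parent in every direction. For a compact set $F$ and $\xi\in\R^d$, put
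\[
|F|_\xi=\max_{x\in F}\langle\xi,x\rangle-\min_{x\in F}\langle\xi,x\rangle .
\]

\begin{defn}
Let $0<c\le\rho<1$. A compact set $E\subset\R^d$ is {\em $(c,\rho)$-regular} if it belongs to a family $\F$ of compact subsets of $E$, none of them in a hyperplane, with the following property. Each $F\in\F$ is covered by finitely many sets $F'\in\F$, called its {\em children}, which meet $F$ and satisfy
\begin{equation}
\label{eq:regular}
c\,|F|_\xi\le|F'|_\xi\le\rho\,|F|_\xi\qquad\text{for all }\xi\in\R^d.
\end{equation}
\end{defn}

The members of $\F$ may be arbitrarily thin. Note also that invertible affine maps preserve regularity, with the same constants.

\begin{thm}
\label{thm:regular}
There exists $N=N(d,c,\rho)$ such that if $n\ge N$ and $E_1,\dots,E_n\subset\R^d$ are $(c,\rho)$-regular, then $E_1+\dots+E_n$ has a non-empty interior. If $\rho\le1/(2d^2)$, then one can take
\[
N\le C_d\,c^{-1}\bigl(\log(1/c)\bigr)^{d+1},
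\]
where $C_d$ depends only on $d$.
\end{thm}

The factor $c^{-1}$ is necessary, see Example~\ref{ex:sharp}. The summands need not be related to each other in any way. In particular, for $K$ as in Theorem~\ref{thm:main} there is a single $n$ such that $L_1K+\dots+L_nK$ has a non-empty interior for {\em all} $L_1,\dots,L_n\in GL_d(\R)$.

Feng and Wu proved a theorem of this kind for {\em uniformly non-flat} sets. These are the sets $E$ for which the convex hull of $E\cap B(x,r)$ contains a ball of radius $\tau r$ whenever $x\in E$ and $0<r\le\diam E$, with $\tau>0$ fixed. Such a set is $(\tau^2\rho,\rho)$-regular: cover $E\cap B(x,r)$ by sets of the same form with radius $\tau\rho r$. Self-affine sets, however, need not be uniformly non-flat.

\subsection{Non-linear images}

Theorem~\ref{thm:main} is the case $\phi(x)=x$ of part (i) of our next result.

\begin{thm}
\label{thm:images}
Let $K\subset\R^m$ be self-affine. The set $\phi(K)\subset\R^d$ is arithmetically thick in each of these cases:
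\begin{enumerate}
\item[(i)] $\phi:\R^m\to\R^d$ is a polynomial map and $\phi(K)$ lies in no hyperplane;
\item[(ii)] $\phi$ is real-analytic on a connected open set $U\supset K$, the set $\phi(U)$ lies in no hyperplane, and no non-zero polynomial vanishes on $K$.
\end{enumerate}
\end{thm}

In the opposite direction, Example~\ref{ex:smooth} shows that neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:images} has a $C^\infty$ analogue.

\subsection{Cubature}

Seymour and Zaslavsky \cite{SZ} showed that on a path connected space, the integrals of finitely many continuous functions against a fully supported probability measure can be computed exactly by averaging over a finite set of points. Some hypothesis on the space is needed, as one sees by giving irrational weights to two points. For polynomials on a self-affine set we can do without connectedness.

\begin{cor}
\label{cor:cubature}
Let $\mu$ be a probability measure whose support is a self-affine set $K$, and let $D\ge1$. Then for every sufficiently large $n$ there exist $x_1,\dots,x_n\in K$, not necessarily distinct, such that
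\[
\frac1n\sum_{j=1}^nP(x_j)=\int P\,d\mu
\]
for all polynomials $P$ of degree at most $D$.
\end{cor}

\subsection{The method}

Our starting point is the argument by which Hare and Sidorov \cite[Theorem~3.1]{HS}, building on \cite{DJK,Gun}, find interior points of a single attractor. They fix a target and choose its digits one after another, so that a suitably normalized remainder never leaves a fixed box. The remainder is then zero in the limit, and since the target may vary in an open set, the attractor has an interior point.

Their normalization comes from a polynomial that annihilates the common linear part of the maps. In our problem each summand follows its own word, and the corresponding cylinders soon have incomparable shapes. Which shapes occur depends on the digits, so we cannot write the normalization down in advance. We therefore construct it together with the digits. The cylinders are refined at different speeds, chosen so that all of them take an equal share in one common ellipsoid. The main new step, Proposition~\ref{prop:step}, shows that this balance can be kept exactly, with speeds whose ratios stay bounded.

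The other ingredients are known. Our notion of balance is the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}, except that we cannot reach it by rescaling. The digits are selected with the Shapley--Folkman lemma \cite{Sta}. This is a standard rounding device, which we recall has also been applied to uniformly non-flat sets by S.~D.~Kominers. The passage from polynomial to analytic maps uses Bautin's ideal, as in \cite{FY}.

Sections~\ref{sec:ell}--\ref{sec:interior} contain the proof of Theorem~\ref{thm:regular}. The remaining results are deduced in Sections~\ref{sec:images} and~\ref{sec:cubature}.

\section{The ellipsoids of a regular set}
\label{sec:ell}

A $(c,\rho)$-regular set is also $(c^k,\rho^k)$-regular: as the new children of $F$, take those of its descendants of generation $k$ which meet $F$. Hence it suffices to prove Theorem~\ref{thm:regular} when
\[
\rho\le\frac1{2d^2},
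\]
and we assume this until the end of Section~\ref{sec:interior}. Put
\begin{equation}
\label{eq:constants}
\alpha=2\log(2d),\qquad\beta=2\log\frac dc,\qquad\Lambda=\frac{2\beta}\alpha,\qquad h=\frac1{2\beta}.
\end{equation}
Then $\beta\ge\alpha>1$, $\Lambda\ge2$ and $h<1$.

For symmetric matrices, $S\le S'$ will mean that $S'-S$ is positive semidefinite. If $S$ is positive definite, put
\[
\|v\|_S=\langle S^{-1}v,v\rangle^{1/2},\qquad B_S=\{v:\|v\|_S\le1\}.
\]
The maximum of $\langle\xi,\cdot\rangle$ on the ellipsoid $B_S$ is $\langle S\xi,\xi\rangle^{1/2}$.

By John's theorem \cite{John}, for each compact $F\subset\R^d$ which lies in no hyperplane there are a point $p_F$ and a positive definite matrix $S_F$ such that
\begin{equation}
\label{eq:john}
p_F+d^{-1}B_{S_F}\subset\conv F\subset p_F+B_{S_F}.
\end{equation}
We fix such a pair, call $p_F$ the {\em centre} of $F$, and write $\|\cdot\|_F$ for $\|\cdot\|_{S_F}$. We also fix a choice of children for each $F\in\F$. Their centres will serve as digits.

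\begin{lemma}
\label{lem:children}
Let $F\in\F$.
\begin{enumerate}
\item[(i)] Every child $F'$ satisfies $e^{-\beta}S_F\le S_{F'}\le e^{-\alpha}S_F$.
\item[(ii)] Every child $F'$ satisfies $\|p_{F'}-p_F\|_F\le3/2$.
\item[(iii)] If $\|z\|_F\le1/(2d)$, then $p_F+z$ is a convex combination of the centres of the children of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\sigma_F(\xi)=\langle S_F\xi,\xi\rangle^{1/2}$. By \eqref{eq:john} we have $\frac2d\sigma_F(\xi)\le|F|_\xi\le2\sigma_F(\xi)$, and likewise for $F'$. Thus \eqref{eq:regular} gives
\[
\frac cd\,\sigma_F\le\sigma_{F'}\le d\rho\,\sigma_F\le\frac1{2d}\,\sigma_F,
\]
and we take squares.

\smallskip\noindent
(ii) Take $x\in F\cap F'$. Then $\|x-p_F\|_F\le1$, and $\|x-p_{F'}\|_F\le1/(2d)$ by (i).

\smallskip\noindent
(iii) Given $\xi$, choose $x\in F$ with $\langle\xi,x-p_F\rangle\ge\sigma_F(\xi)/d$, and a child $F'$ containing $x$. Then
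\[
\langle\xi,p_{F'}-p_F\rangle\ge\frac{\sigma_F(\xi)}d-\sigma_{F'}(\xi)\ge\frac{\sigma_F(\xi)}{2d}\ge\langle\xi,z\rangle .
\]
So no hyperplane strictly separates $p_F+z$ from the centres of the children.
\end{proof}

We want the ellipsoids to shrink continuously. A continuous map $T$ from an interval to the positive definite matrices will be called a {\em path} if
\begin{equation}
\label{eq:path}
e^{\alpha(t'-t)}\,T(t')\le T(t)\le e^{\beta(t'-t)}\,T(t')\qquad\text{whenever }t\le t'.
\end{equation}
A {\em chain} is a finite or infinite sequence $F^0,F^1,\dots$ in which each set is a child of the preceding one. Write $S_k=S_{F^k}$ and put
\[
T(k+s)=S_k^{1/2}\bigl(S_k^{-1/2}S_{k+1}S_k^{-1/2}\bigr)^sS_k^{1/2},\qquad0\le s\le1.
\]
Then $T(k)=S_k$. By Lemma~\ref{lem:children}~(i), the matrix in brackets has its eigenvalues in $[e^{-\beta},e^{-\alpha}]$. Hence \eqref{eq:path} holds on each interval $[k,k+1]$, and so it holds everywhere. We call $T$ the path of the chain. Adding a set to the end of a finite chain extends its path without changing the part already defined.

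\section{Balanced ellipsoids}
\label{sec:balance}

\begin{defn}
Positive definite matrices $X_1,\dots,X_n$ are {\em balanced} if there is a positive definite matrix $Q$ such that
\begin{equation}
\label{eq:balanced}
\tr(QX_j)=1\quad(1\le j\le n)\qquad\text{and}\qquad\sum_{j=1}^nX_j=\frac nd\,Q^{-1}.
\end{equation}
We then say that they are balanced {\em by} $Q$.
\end{defn}

The use of this notion is that an error as large as one ellipsoid can be shared out so that it is small for all of them. Indeed, $Q^{1/2}X_jQ^{1/2}$ is positive definite with trace $1$, whence
\begin{equation}
\label{eq:dominated}
X_j\le Q^{-1}.
\end{equation}
Therefore, for any $\delta\in\R^d$, the vectors $\delta_j=\frac dnX_jQ\delta$ satisfy
\begin{equation}
\label{eq:share}
\sum_{j=1}^n\delta_j=\delta,\qquad
\|\delta_j\|_{X_j}=\frac dn\langle X_jQ\delta,Q\delta\rangle^{1/2}\le\frac dn\langle Q\delta,\delta\rangle^{1/2}.
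\end{equation}

In Subsection~\ref{ssec:find} we show that any $n$ infinite paths pass through a balanced position. In Subsection~\ref{ssec:keep} we show how to move on from one. Both proofs rely on the following form of Brouwer's theorem, applied to symmetric matrices with the inner product $\tr(GG')$.

\begin{lemma}[Hartman and Stampacchia \cite{HSt}]
\label{lem:fixed}
Let $\CC$ be a non-empty compact convex subset of a Euclidean space $V$, and let $W:\CC\to V$ be continuous. Then there exists $G\in\CC$ such that
\[
\langle G,W(G)\rangle\le\langle G',W(G)\rangle\qquad\text{for all }G'\in\CC.
\]
\end{lemma}

\begin{proof}
Take a fixed point of the continuous map which sends $G$ to the point of $\CC$ nearest to $G-W(G)$.
\end{proof}

\subsection{Finding a balanced position}
\label{ssec:find}

\begin{prop}
\label{prop:start}
Let $T_1,\dots,T_n$ be paths on $[0,\infty)$. Then there exist $t_1,\dots,t_n\ge0$ such that $T_1(t_1),\dots,T_n(t_n)$ are balanced.
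\end{prop}

\begin{proof}
Fix $q>0$ with $q\tr T_j(0)\ge1$ for all $j$. For $R>dq$ put
\[
\CC=\{Q : Q\ge qI,\ \tr Q=R\}.
\]
If $Q\in\CC$, then $\tr(QT_j(t))$ is at least $1$ at $t=0$ and decreases strictly to $0$. So it equals $1$ at a unique time $t_j(Q)$, which depends continuously on $Q$. Put
\[
\Sigma(Q)=\sum_{j=1}^nT_j(t_j(Q)),\qquad W(Q)=\Sigma(Q)-\frac nd\,Q^{-1}.
\]
Then $\tr(QW(Q))=0$, and we are looking for $Q$ with $W(Q)=0$. By \eqref{eq:path},
\[
1=\tr\bigl(QT_j(t_j(Q))\bigr)\ge R\,e^{-\beta t_j(Q)}\lambda_{\min}(T_j(0)).
\]
Hence $t_j(Q)\to\infty$ and $\Sigma(Q)\to0$ as $R\to\infty$, uniformly in $Q\in\CC$. Fix $R$ so large that
\begin{equation}
\label{eq:R}
\|\Sigma(Q)\|+\frac nR<\frac n{dq}\qquad\text{for all }Q\in\CC.
\end{equation}

Let $Q$ be given by Lemma~\ref{lem:fixed}. Write $W=W(Q)$, let $\lambda$ be its least eigenvalue, and let $V$ be the corresponding eigenspace. The matrix $Q-qI$ minimizes $\tr(\,\cdot\,W)$ among positive semidefinite matrices of the same trace, so its range lies in $V$.

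Suppose that $V\ne\R^d$. A unit vector $v\perp V$ satisfies $Qv=qv$, whence
\[
\lambda\le\langle Wv,v\rangle\le\|\Sigma(Q)\|-\frac n{dq}.
\]
On the other hand, $Q$ has a unit eigenvector $u$ with eigenvalue at least $R/d>q$. This vector lies in the range of $Q-qI$, so $\lambda=\langle Wu,u\rangle\ge-n/R$. Together these contradict \eqref{eq:R}. Thus $W=\lambda I$, and $\tr(QW)=0$ gives $\lambda=0$.
\end{proof}

\subsection{Keeping the balance}
\label{ssec:keep}

The next result is our main tool. The upper bound in it means that we need to know only a short stretch of each path. The lower bound means that no path is left waiting.

\begin{prop}
\label{prop:step}
Let $T_j$ be a path on $[t_j,t_j+h]$ for $1\le j\le n$, and suppose that $T_1(t_1),\dots,T_n(t_n)$ are balanced. Then there exist $s_1,\dots,s_n$ with
\[
\Lambda^{-d}h\le s_j\le h
\]
such that $T_1(t_1+s_1),\dots,T_n(t_n+s_n)$ are balanced.
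\end{prop}

The idea is to magnify space most strongly in the directions in which the sum of the matrices is deficient. Each matrix must then shrink to restore its trace, and we have no say in how it does so. However, \eqref{eq:path} allows it to favour one direction over another by a factor of at most $\Lambda$. If the rates of magnification differ by that factor, no deficiency can arise.

\begin{proof}
We may assume that $t_j=0$ for all $j$. Replacing each $T_j$ with $Q^{1/2}T_jQ^{1/2}$, we may also assume that the matrices $X_j=T_j(0)$ are balanced by $I$. That is,
\[
\tr X_j=1,\qquad\sum_{j=1}^nX_j=\frac nd\,I.
\]
Put $g_r=\Lambda^{-r}$. Let $\mathcal O$ be the set of symmetric matrices with eigenvalues $g_1>\dots>g_d$, and let $\CC=\conv\mathcal O$. This set is compact, and each $G\in\CC$ satisfies $g_dI\le G\le g_1I$.

For $G\in\CC$, the function $s\mapsto\tr((I+G)T_j(s))$ is strictly decreasing. It exceeds $1$ at $s=0$. Since $\alpha h=g_1$, its value at $s=h$ is at most $(1+g_1)e^{-g_1}<1$. Hence there is a unique $s_j=s_j(G)\in(0,h)$, depending continuously on $G$, such that $Y_j=T_j(s_j)$ satisfies
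\begin{equation}
\label{eq:newtrace}
\tr((I+G)Y_j)=1.
\end{equation}
By \eqref{eq:path} we have $1\ge(1+g_d)e^{-\beta s_j}$, and so $s_j\ge g_d/(2\beta)=\Lambda^{-d}h$. Thus the $s_j$ lie in the required range for every $G\in\CC$. Moreover, $\beta s_j\le1/2$, so $e^{\beta s_j}-1\le2\beta s_j=\Lambda\alpha s_j$. Using \eqref{eq:path} once more, we get
\begin{equation}
\label{eq:loss}
\alpha s_j\,Y_j\le X_j-Y_j\le\Lambda\alpha s_j\,Y_j .
\end{equation}

Now put
\[
W(G)=(I+G)^{1/2}\Bigl(\sum_{j=1}^nY_j\Bigr)(I+G)^{1/2}.
\]
Let $G$ be given by Lemma~\ref{lem:fixed}, and write $W=W(G)$. By \eqref{eq:newtrace}, $\tr W=n$. We claim that $W=\frac ndI$, which says precisely that $Y_1,\dots,Y_n$ are balanced by $I+G$.

Suppose not. Let $\Pi$ be the orthogonal projection onto the eigenspace of the least eigenvalue of $W$, let $r<d$ be its rank, and put $\Pi'=I-\Pi$. Then
\begin{equation}
\label{eq:deficient}
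\tr(\Pi W)<\frac{rn}d .
\end{equation}

We first locate $G$. As it minimizes $\tr(\,\cdot\,W)$ on $\CC$, it is a convex combination of matrices $H\in\mathcal O$ which minimize this function on $\mathcal O$. For such an $H$, differentiating $\tr(e^{sZ}He^{-sZ}W)$ at $s=0$ gives $\tr(Z(HW-WH))=0$ for all skew-symmetric $Z$. Hence $H$ commutes with $W$. In a common eigenbasis, the $r$ largest eigenvalues of $H$ must occur on the range of $\Pi$, since otherwise exchanging two eigenvalues of $H$ would decrease $\tr(HW)$. Taking convex combinations, we obtain
\begin{equation}
\label{eq:G}
G\Pi=\Pi G,\qquad G\Pi\ge g_r\Pi,\qquad G\Pi'\le g_{r+1}\Pi'.
\end{equation}

Fix $j$, and consider the positive numbers
\begin{align*}
a&=\tr(G\Pi Y_j), & b&=\tr(\Pi(X_j-Y_j)),\\
a'&=\tr(G\Pi'Y_j), & b'&=\tr(\Pi'(X_j-Y_j)).
\end{align*}
Here $a,a'$ measure what is gained by magnifying, and $b,b'$ what is lost by shrinking. From \eqref{eq:newtrace} and $\tr X_j=1$ we have $a+a'=b+b'$. From \eqref{eq:loss}, \eqref{eq:G} and $g_r=\Lambda g_{r+1}$ we have
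\[
\frac b{b'}\le\Lambda\,\frac{\tr(\Pi Y_j)}{\tr(\Pi'Y_j)}\le\frac a{a'} .
\]
It follows that $b\le a$, that is, $\tr(\Pi X_j)\le\tr((I+G)\Pi Y_j)$. Summing over $j$, and recalling that $G$ commutes with $\Pi$, we get
\[
\frac{rn}d\le\tr(\Pi W).
\]
This contradicts \eqref{eq:deficient}, and the claim follows.
\end{proof}

\section{The interior of the sum}
\label{sec:interior}

We can now run the recursion for the digits.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We show that it is enough to have
\begin{equation}
\label{eq:n}
n\ge48\,d^4\beta\Lambda^d/c .
\end{equation}
In view of \eqref{eq:constants}, this gives the stated bound on $N$.

Let $y\in\R^d$. A {\em state for $y$} consists of the following data for each $j$: a chain $F_j^0,\dots,F_j^{k_j}$ in the family of $E_j$, a time $t_j\ge0$, and a {\em remainder} $z_j\in\R^d$. Writing $F_j=F_j^{k_j}$ for the last set of the chain and $T_j$ for its path, we require that
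\begin{enumerate}
\item[(a)] $h\le k_j-t_j\le1+h$ for all $j$;
\item[(b)] $T_1(t_1),\dots,T_n(t_n)$ are balanced;
\item[(c)] $y=\sum_{j=1}^n(p_{F_j}+z_j)$.
\end{enumerate}
We call the state {\em good} if $\|z_j\|_{F_j}\le1/(2d)$ for all $j$.

To begin, choose any infinite chain for each $E_j$, take the times $t_j$ from Proposition~\ref{prop:start}, and cut the $j$th chain at $k_j=\lceil t_j+h\rceil$. Then (a) and (b) hold. Let
\begin{equation}
\label{eq:y}
y=\sum_{j=1}^n(p_{F_j}+z_j),\qquad\text{where }\|z_j\|_{F_j}<\frac1{4d}\text{ for all }j.
\end{equation}
Such points form a non-empty open set, and we will show that each of them lies in $E_1+\dots+E_n$.

From a good state for $y$ we produce a new state by a {\em step}, which has three parts.

\smallskip\noindent{\em Advancing the times.}
By (a), each $T_j$ is defined on $[t_j,t_j+h]$. Replace $t_j$ with $t_j+s_j$, where $s_j$ is given by Proposition~\ref{prop:step}. We still have $t_j\le k_j$, and the matrices $X_j=T_j(t_j)$ are balanced by some $Q$. By \eqref{eq:path} and \eqref{eq:dominated} we have $S_{F_j}\le X_j\le Q^{-1}$, whence
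\begin{equation}
\label{eq:Qnorm}
\langle Qv,v\rangle^{1/2}\le\|v\|_{F_j}\qquad\text{for all }v\in\R^d.
\end{equation}

\smallskip\noindent{\em Choosing the digits.}
Put $J=\{j:k_j-t_j<h\}$. For $j\in J$ let $V_j$ be the set of centres of the children of $F_j$. Since the state was good, Lemma~\ref{lem:children}~(iii) gives $p_{F_j}+z_j\in\conv V_j$. The Shapley--Folkman lemma \cite{Sta} states that any point of $\sum_{j\in J}\conv V_j$ can be written as $\sum_{j\in J}v_j$, with $v_j\in\conv V_j$ for all $j$ and $v_j\in V_j$ for all but at most $d$ indices. Apply it to $\sum_{j\in J}(p_{F_j}+z_j)$, and replace each exceptional $v_j$ with an arbitrary point of $V_j$. By Lemma~\ref{lem:children}~(ii), this moves $v_j$ by at most $3$ in the norm $\|\cdot\|_{F_j}$. In view of \eqref{eq:Qnorm}, we have found children $F_j'$, $j\in J$, such that
\[
\delta=\sum_{j\in J}(p_{F_j}+z_j-p_{F_j'})\qquad\text{satisfies}\qquad\langle Q\delta,\delta\rangle^{1/2}\le3d .
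\]
(If $J$ is empty, then $\delta=0$.) For each $j\in J$, append $F_j'$ to the $j$th chain, so that it becomes the new $F_j$, and reset $z_j$ to $0$. Now (a) and (b) hold again, while the right hand side of (c) equals $y-\delta$.

\smallskip\noindent{\em Sharing out the error.}
For every $j\in\{1,\dots,n\}$, add $\delta_j=\frac dnX_jQ\delta$ to $z_j$. By \eqref{eq:share}, this restores (c). By (a) and \eqref{eq:path},
\[
X_j\le e^{\beta(1+h)}S_{F_j}=e^{1/2}(d/c)^2S_{F_j}.
\]
Together with \eqref{eq:share}, this yields
\begin{equation}
\label{eq:increment}
\|\delta_j\|_{F_j}\le e^{1/4}\cdot\frac dc\cdot\frac dn\cdot3d\le\frac{4d^3}{cn}.
\end{equation}
This completes the step.

\smallskip
We claim that all the states obtained from \eqref{eq:y} are good, so the process never stops. Suppose that some number of steps have been carried out, and fix $j$. Each step increases $t_j$ by at least $\Lambda^{-d}h$. By (a), the index $j$ can therefore stay outside $J$ for at most $\Lambda^d/h=2\beta\Lambda^d$ consecutive steps. Since $z_j$ was last reset, or since the start if it has never been reset, it has thus received at most $2\beta\Lambda^d+1\le3\beta\Lambda^d$ increments. The set $F_j$ has not changed during this time. Hence, by \eqref{eq:y}, \eqref{eq:increment} and \eqref{eq:n},
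\[
\|z_j\|_{F_j}\le\frac1{4d}+3\beta\Lambda^d\cdot\frac{4d^3}{cn}\le\frac1{2d},
\]
as claimed.

As the number of steps grows, every $k_j$ tends to infinity, so $S_{F_j}\to0$ by Lemma~\ref{lem:children}~(i). Consequently $z_j\to0$, and the distance from $p_{F_j}$ to $E_j$ tends to $0$. By (c), the point $y$ lies in the closure of $E_1+\dots+E_n$, and this set is compact.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $C=\{\sum_{k\ge0}\e_kc^k:\e_k\in\{0,1\}\}$. The Cartesian power $C^d$ is self-similar with ratio $c$, so it is $(c,c)$-regular. For every $k$, the set $\oplus_nC$ is covered by $(n+1)^k$ intervals of length $nc^k/(1-c)$. It therefore has measure zero if $(n+1)c<1$. Thus $N(d,c,\rho)\ge c^{-1}-1$ for all $d$ and all $\rho\ge c$.
\end{example}

\section{Self-affine sets and their images}
\label{sec:images}

In this section $K\subset\R^m$ is self-affine. For a continuous real function $g$ on $K$, put $\osc g=\max_Kg-\min_Kg$. Note that
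\begin{equation}
\label{eq:width}
|\phi(f_w(K))|_\xi=\osc\langle\xi,\phi\circ f_w\rangle .
\end{equation}
Let $\mathcal P_D$ be the space of real polynomials on $\R^m$ of degree at most $D$, and let $\mathcal N_D$ be the subspace of those which are constant on $K$.

\subsection{Polynomial images}

\begin{lemma}
\label{lem:poly}
For each $D\ge1$ there exist $k\ge1$ and $c\in(0,1/4]$ such that
\[
c\,\osc P\le\osc(P\circ f_u)\le\tfrac14\osc P
\]
for all $P\in\mathcal P_D$ and all words $u$ of length $k$.
\end{lemma}

\begin{proof}
Adding an element of $\mathcal N_D$ to $P$ changes none of the three terms. On a fixed complement of $\mathcal N_D$ the function $\osc$ is a norm, so there is a constant $L$ such that each $P$ in this complement is Lipschitz on $K$ with constant $L\osc P$. The upper bound follows once $k$ is so large that $\diam f_u(K)\le1/(4L)$.

The linear map $P\mapsto P\circ f_u$ is invertible on $\mathcal P_D$, because $f_u$ is an invertible affine map. It takes $\mathcal N_D$ into itself, because $f_u(K)\subset K$. Hence it induces an invertible map of the finite-dimensional space $\mathcal P_D/\mathcal N_D$, on which $\osc$ is a norm. As there are finitely many words of length $k$, the lower bound follows.
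\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:images}~(i)]
Let $\phi$ have degree $D$, and let $\F$ consist of all the sets $\phi(f_w(K))$, with $w$ of length divisible by $k$. As the children of $\phi(f_w(K))$ take the sets $\phi(f_{wu}(K))$ with $|u|=k$. Applying Lemma~\ref{lem:poly} to $P=\langle\xi,\phi\circ f_w\rangle$ and using \eqref{eq:width}, we obtain \eqref{eq:regular} with $\rho=1/4$. Since $|\phi(K)|_\xi>0$ for all $\xi\ne0$, the lower bound in \eqref{eq:regular} shows that no member of $\F$ lies in a hyperplane. So $\phi(K)$ is $(c,1/4)$-regular, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{rmk}
The matrices $A_i$ have to be invertible. The attractor of the maps $x\mapsto x/2$ and $x\mapsto1$ of the line is countable.
\end{rmk}

\subsection{Analytic images}

On a thin cylinder, the variation of $\langle\xi,\phi\rangle$ can be far smaller than the diameter of the cylinder. So we need a Taylor approximation with a small {\em relative} error.

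We use two classical facts about the ring of germs of holomorphic functions at a point of $\mathbb C^M$, see \cite{Her} and \cite{FY}. The first is that this ring is Noetherian. The second is Cartan's theorem on ideals: if $\Phi_1,\dots,\Phi_D$ generate an ideal and $\Omega$ is a neighbourhood of the point, then there are a smaller neighbourhood $\Omega'$ and a constant $C$ with the following property. Any bounded holomorphic function $\Phi$ on $\Omega$ whose germ lies in the ideal can be written on $\Omega'$ as $\sum_lH_l\Phi_l$, with $|H_l|\le C\sup_\Omega|\Phi|$.

\begin{proof}[Proof of Theorem~\ref{thm:images}~(ii)]
Fix $x_0\in K$. For $b$ near $x_0$ and $v$ near $0$, write
\[
\langle\xi,\phi(b+v)-\phi(b)\rangle=\sum_{l\ge1}\Phi_l(\xi,b,v),
\]
where $\Phi_l$ is a homogeneous polynomial of degree $l$ in $v$. Let $\xi_0$ be a unit vector. By Cauchy's estimates, the $\Phi_l$ are holomorphic and uniformly bounded on a common complex neighbourhood of $(\xi_0,x_0,0)$. The ideal generated by their germs is generated by finitely many of them. By Cartan's theorem and the compactness of the unit sphere, there exist $D$, $C$ and $\e>0$ such that
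\begin{equation}
\label{eq:bautin}
|\Phi_l(\xi,b,v)|\le C\max_{i\le D}|\Phi_i(\xi,b,v)|
\end{equation}
for all $l$, whenever $|\xi|=1$, $|b-x_0|\le\e$ and $|v|\le\e$. If $0<s\le1/2$ and $|v|\le s\e$, we apply \eqref{eq:bautin} at $v/s$ and use homogeneity to obtain
\begin{equation}
\label{eq:tail}
\sum_{l>D}|\Phi_l(\xi,b,v)|\le C\sum_{l>D}s^{l-D}\max_{i\le D}|\Phi_i(\xi,b,v)|
\le2Cs\max_{i\le D}|\Phi_i(\xi,b,v)| .
\end{equation}

Take $k$ and $c$ from Lemma~\ref{lem:poly} for this $D$. Let $s$ be small, and let $f_{w_0}(K)$ be a cylinder which contains $x_0$ and has diameter at most $s\e$. For a unit vector $\xi$ and a word $w$ beginning with $w_0$, put
\[
g=\langle\xi,\phi\circ f_w\rangle,\qquad P(x)=\sum_{l=1}^D\Phi_l\bigl(\xi,f_w(x_0),A_w(x-x_0)\bigr).
\]
The polynomial $P$ is not zero. Otherwise, since $A_w$ is invertible, \eqref{eq:bautin} would make $\langle\xi,\phi\rangle$ constant near $f_w(x_0)$, and hence on $U$.

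By our assumption on $K$, the function $\osc$ is a norm on the space of polynomials in $\mathcal P_D$ that vanish at $x_0$. So each homogeneous part of $P$ about $x_0$ is bounded on $K$ by a fixed multiple of $\osc P$. Now \eqref{eq:tail} gives
\[
|g(x)-g(x_0)-P(x)|\le C's\,\osc P\qquad\text{for all }x\in K,
\]
where $C'$ does not depend on $s$, $\xi$ or $w$. Choose $s$ with $C's\le c/8$. Then the oscillations of $g$ and $P$ on any subset of $K$ differ by at most $\frac c4\osc P$. For $|u|=k$, Lemma~\ref{lem:poly} yields
\[
\frac c2\le\frac{c-c/4}{1+c/4}\le\frac{\osc(g\circ f_u)}{\osc g}\le\frac{1/4+c/4}{1-c/4}\le\frac12 ,
\]
and in particular $\osc g>0$. By \eqref{eq:width}, the subset $\phi(f_{w_0}(K))$ of $\phi(K)$ is $(c/2,1/2)$-regular, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{example}
\label{ex:smooth}
Let $C$ be the middle-third Cantor set. Let $\chi:\R\to[0,1/2]$ be a $C^\infty$ function which is positive exactly on $(0,1)$. On each gap $(a,a+3^{-k})$ of $C$ put $\psi'(x)=e^{-k^2}\chi(3^k(x-a))$, and put $\psi'=0$ elsewhere. A primitive $\psi$ is $C^\infty$ and strictly increasing on $[0,1]$, and $\psi'$ vanishes on $C$. Hence no non-empty relatively open part of
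\[
E=\{(x,\psi(x)):x\in C\}
\]
lies in a line. For every $k$, the set $\oplus_n\psi(C)$ is covered by $2^{kn}$ intervals of length $ne^{-k^2}$. So it has measure zero, and $E$ is not arithmetically thick.

Note that $E$ is also the attractor of two $C^\infty$ diffeomorphisms of the plane. These are the conjugates of $(x,y)\mapsto\bigl(\frac{x+2i}3,\frac y3\bigr)$, $i=0,1$, by the map $(x,y)\mapsto(x,y+\psi(x))$. Their Lipschitz constants are at most $3/4$.
\end{example}

\section{Cubature}
\label{sec:cubature}

Once a sum has an interior point, longer sums fill their convex hull except for a layer of bounded thickness.

\begin{lemma}
\label{lem:convex}
Let $E\subset\R^d$ be arithmetically thick. Then there exist $n_0$ and $v\in\R^d$ such that
\[
v+(n-n_0)\conv E\subset\oplus_nE\qquad\text{for all }n\ge n_0.
\]
\end{lemma}

\begin{proof}
Some sum of copies of $E$ contains a ball. Adding this sum to itself many times, we find $n_0$ such that $\oplus_{n_0}E$ contains a closed ball of radius $d\diam E$. Let $v$ be its centre. By the Shapley--Folkman lemma, each point of $(n-n_0)\conv E$ lies within $d\diam E$ of $\oplus_{n-n_0}E$, and the claim follows.
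\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubature}]
The formula holds for $P\in\mathcal N_D$ with any nodes in $K$. We may therefore assume that $\mathcal N_D\ne\mathcal P_D$. Let $P_1,\dots,P_d$ be a basis of a complement of $\mathcal N_D$, and put $\phi=(P_1,\dots,P_d)$. The set $E=\phi(K)$ lies in no hyperplane, so it is arithmetically thick by Theorem~\ref{thm:images}~(i).

Put $y=\int\phi\,d\mu$. Since $\mu$ has support $K$, we have $\langle\xi,y\rangle<\max_E\langle\xi,\cdot\rangle$ for all $\xi\ne0$. Thus $y$ is an interior point of $\conv E$. With $v$ and $n_0$ as in Lemma~\ref{lem:convex}, it follows that $(ny-v)/(n-n_0)\in\conv E$ for all large $n$. Hence $ny=\phi(x_1)+\dots+\phi(x_n)$ for some $x_1,\dots,x_n\in K$, as required.
\end{proof}

\section{Open questions}
\label{sec:open}

We finish with some problems that our method does not settle.

\begin{enumerate}
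\item Can the logarithms be removed from Theorem~\ref{thm:regular}? Can the dependence on $d$ be made polynomial? The exponential factor in \eqref{eq:n} comes from the ratio of speeds in Proposition~\ref{prop:step}.

\item Let $K$ be the attractor of real-analytic contractions with invertible derivatives, and suppose that $K$ lies in no proper analytic subset. Must $K$ be arithmetically thick? The cylinders may now be both thin and curved, and we see no reason for \eqref{eq:regular} to hold.

\item For a given self-affine set $K$, what is the least $n$ for which $\oplus_nK$ has an interior point? Is there a natural irreducibility condition under which it can be bounded in terms of $d$ and the Hausdorff dimension of $K$?

\item How fast does the least number of nodes in Corollary~\ref{cor:cubature} grow with $D$ when $\mu$ is a self-affine measure?
\end{enumerate}

\begin{thebibliography}{99}

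\bibitem{Ast} S.~Astels, {\em Cantor sets and numbers with restricted partial quotients}, Trans. Amer. Math. Soc. {\bf 352} (2000), 133--170.

\bibitem{BJJ} T.~Banakh, E.~Jab{\l}o\'nska and W.~Jab{\l}o\'nski, {\em The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$}, Topol. Methods Nonlinear Anal. {\bf 54} (2019), 247--256.

\bibitem{Bar} F.~Barthe, {\em On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. {\bf 134} (1998), 335--361.

\bibitem{CHM} C.~A.~Cabrelli, K.~E.~Hare and U.~M.~Molter, {\em Sums of Cantor sets}, Ergodic Theory Dynam. Systems {\bf 17} (1997), 1299--1313.

\bibitem{DJK} K.~Dajani, K.~Jiang and T.~Kempton, {\em Self-affine sets with positive Lebesgue measure}, Indag. Math. {\bf 25} (2014), 774--784.

\bibitem{FW} D.-J.~Feng and Y.-F.~Wu, {\em On arithmetic sums of fractal sets in $\R^d$}, J. London Math. Soc. (2) {\bf 104} (2021), 35--65.

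\bibitem{For} J.~Forster, {\em A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. {\bf 65} (2002), 612--625.

\bibitem{FY} J.-P.~Fran\c{c}oise and Y.~Yomdin, {\em Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. {\bf 146} (1997), 185--205.

\bibitem{Gun} C.~S.~G\"unt\"urk, {\em Simultaneous and hybrid beta-encodings}, 42nd Annual Conference on Information Sciences and Systems (2008), 743--748.

\bibitem{HS} K.~G.~Hare and N.~Sidorov, {\em On a family of self-affine sets: topology, uniqueness, simultaneous expansions}, Ergodic Theory Dynam. Systems {\bf 37} (2017), 193--227; arXiv:1410.4101.

\bibitem{HSt} P.~Hartman and G.~Stampacchia, {\em On some non-linear elliptic differential-functional equations}, Acta Math. {\bf 115} (1966), 271--310.

\bibitem{Her} M.~Herv\'e, {\em Several Complex Variables: Local Theory}, Oxford University Press, 1963.

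\bibitem{John} F.~John, {\em Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant, Interscience, 1948, 187--204.

\bibitem{New} S.~E.~Newhouse, {\em The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES {\bf 50} (1979), 101--151.

\bibitem{SZ} P.~D.~Seymour and T.~Zaslavsky, {\em Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. {\bf 52} (1984), 213--240.

\bibitem{Sta} R.~M.~Starr, {\em Quasi-equilibria in markets with non-convex preferences}, Econometrica {\bf 37} (1969), 25--38.

\end{thebibliography}

\end{document}
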